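\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CR}{\mathrm{CR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Fair Prophets in Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ex-post prophet inequalities, in which the objective is the expectation of a non-linear welfare function of the realized utilities. Agents with independent concave subadditive valuations arrive online and share any number of divisible items.

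For general objectives, we identify a structural property that yields a constant competitive ratio. Every symmetric, concave, homogeneous welfare function with $W(y+z)\le\kappa(W(y)+W(z))$ admits a ratio of $\kappa^{-O(1)}$, regardless of the numbers of agents and items. A polynomial loss in $\kappa$ is unavoidable, and symmetry cannot be dropped. Within the generalized Gini family the property is also necessary, which gives an exact characterization.

For $\alpha$-fair welfare, we determine the competitive ratio up to absolute constants. It is $\Theta(1/\log\frac{e}{1-\alpha})$ for $\alpha\in[0,1)$, and at least $1/160$ for Nash welfare ($\alpha=1$). In particular, the universal constant known for one resource does not extend to many resources, even for additive valuations. These results settle the multi-resource question of D\"utting, Feldman and Molina, and give a general criterion for their question about which non-linear objectives admit prophet inequalities.
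\end{abstract}

\section{Introduction}

Food banks, relief agencies and computing platforms distribute many kinds of scarce goods to claimants who appear one at a time. Prophet inequalities measure the cost of serving each claimant before seeing the later ones. They compare an online algorithm, which knows only the distributions of the valuations, with a prophet who knows their realizations. When the goal is the sum of the utilities, this cost is a constant factor in great generality. The competitive ratio is $1/2$ for a single item \cite{KS} and for XOS valuations over many items \cite{FGL}. It remains constant for subadditive valuations \cite{CC}, where it is now known to be at least $1/4$ \cite{KMRS}.

A sum takes no account of how utility is distributed. D\"utting, Feldman and Molina \cite{DFM} therefore replaced it by the $\alpha$-fair welfare
\[
W_\alpha(y)=\Big(\frac1n\sum_{i=1}^n y_i^{1-\alpha}\Big)^{1/(1-\alpha)}\quad(\alpha\ne1),
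\qquad
W_1(y)=\prod_{i=1}^n y_i^{1/n}.
\]
They showed that the \emph{ex-ante} problem, where welfare is applied to expected utilities, reduces to the linear one by convex separation. The \emph{ex-post} problem, where one maximizes the expected welfare of the realized utilities, is harder. For one divisible resource with linear utilities, they proved a ratio of at least $e^{-\pi^2/6}$ for all $\alpha\in(0,1)$, of $1$ for $\alpha=1$, and of exactly $1/n$ for $\alpha>1$. They left two broad questions open. Which structural properties of a non-linear objective permit a constant ex-post ratio? And do the $\alpha$-fair guarantees extend to markets with many resources and XOS valuations?

\paragraph{Two obstacles.}
A linear prophet inequality controls each agent's utility only in expectation, whereas a fair objective depends on its lower tail. In addition, the expectation of a non-linear objective can be carried by very rare profiles. On those profiles the agents no longer behave independently, and an instance can use this to simulate an adversary. We overcome the first obstacle with a rounding lemma and, for $\alpha$-fairness, determine the cost of the second. Further related work is discussed in Appendix~\ref{app:related}.

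\subsection{Our Contribution}

All our algorithms work for concave subadditive valuations over any number of divisible items, with known distributions. All our hard instances have additive valuations.

\paragraph{General welfare functions.}
Following \cite{DFM}, call a welfare function SCH if it is symmetric, concave and positively homogeneous of degree one. We say that it has \emph{complementarity at most $\kappa$} if $W(y+z)\le\kappa(W(y)+W(z))$ for all $y,z\ge0$. Thus two populations together are worth at most $\kappa$ times the sum of what they are worth apart.

\medskip\noindent
\textbf{Theorem (Bounded complementarity suffices; Theorem~\ref{thm:general}).}
Every SCH welfare function with complementarity at most $\kappa$ has ex-post competitive ratio $\Omega(\kappa^{-11})$.
\medskip

The bound is independent of the numbers of agents and items. At $\kappa=1$ it recovers a constant subadditive prophet inequality for divisible items. Some such functions have ratio arbitrarily close to $1/\kappa$ or below, and without symmetry no constant is possible even for $\kappa=2$. The proof compares both the prophet and the algorithm with one deterministic utility profile. On the algorithm's side, it uses an online rounding that gives each agent a constant fraction of its requested value with probability as close to $1$ as desired.

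For the generalized Gini welfare functions, which weight agents by rank according to a convex function $F$, the criterion is exact.

\medskip\noindent
\textbf{Theorem (Characterization for Gini welfare; Theorem~\ref{thm:gini}).}
The generalized Gini welfare with distortion $F$ has a constant ex-post competitive ratio if and only if $F(2s)=O(F(s))$ on $[0,1/2]$.

\paragraph{Ex-post $\alpha$-fairness.}
The complementarity of $W_\alpha$ is $2^{\alpha/(1-\alpha)}$ for $\alpha<1$, so the general theorem gives a constant for each such $\alpha$. The true dependence on $\alpha$ is far milder, and we determine it.

\medskip\noindent
\textbf{Theorem (Tight ratio for $\alpha<1$; Theorems~\ref{thm:log} and~\ref{thm:hard}).}
For $\alpha\in[0,1)$, the ex-post $\alpha$-fair competitive ratio is $\Theta\big(1/\log\frac{e}{1-\alpha}\big)$, with absolute constants.
\medskip

The algorithm separates light agents, whose total contribution is concentrated, from heavy agents, who are few but may be strongly correlated on the profiles that matter. Light agents are served by the rounding lemma. Heavy agents face exponentially increasing prices, and a small equal share of every item compensates them for items that have run out. For the impossibility, we build independent agents whose dominant profiles are nested sequences of demands.

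\medskip\noindent
\textbf{Theorem (Nash welfare; Theorem~\ref{thm:nash}).}
For Nash welfare with arbitrary weights, the ex-post competitive ratio is at least $1/160$.

\paragraph{Summary of results.}
Table~\ref{tab} collects the bounds. With many resources, the ratio tends to zero as $\alpha\uparrow1$, returns to a constant at $\alpha=1$, and equals $1/n$ beyond it. The last statement follows from the impossibility in \cite{DFM} and from dividing every item equally. Nash welfare has unbounded complementarity, so our criterion is not necessary for all SCH functions. We make no claims about running time and have not optimized constants.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Objective & One resource \cite{DFM} & Many resources\\
\midrule
$W_\alpha$, $\alpha<1$ & $\Theta(1)$ & $\Theta(1/\log\frac e{1-\alpha})$\\
Nash welfare & $1$ & $\ge1/160$\\
$W_\alpha$, $\alpha>1$ & $1/n$ & $1/n$\\
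SCH, complementarity $\le\kappa$ (worst case) & -- & $\kappa^{-\Theta(1)}$\\
Generalized Gini & -- & constant iff $F(2s)=O(F(s))$\\
\bottomrule
\end{tabular}
\caption{Ex-post competitive ratios under full distributional knowledge.}\label{tab}
\end{table}

\section{Model for Online Allocation of Many Resources}

There are $m$ divisible items in unit supply, and a bundle is a vector $x\in[0,1]^m$. We write $x|_A$ for $x$ with the coordinates outside $A\subseteq[m]$ set to zero, $\one$ for the grand bundle, and $\one_A=\one|_A$. A \emph{valuation} is a continuous, nondecreasing, concave function $u:[0,1]^m\to\R_+$ with $u(0)=0$ that is \emph{subadditive}:
\[
u(x)\le u(x|_A)+u(x|_{[m]\setminus A})\qquad\text{for all }x\text{ and }A.
\]
Concavity gives $u(tx)\ge tu(x)$ for $t\in[0,1]$. The class contains all additive valuations. It also contains the concave extension
$u(x)=\max\{\E f(A): A\text{ a random set},\ \E\one_A\le x\}$
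of every monotone subadditive set function $f$ with $f(\emptyset)=0$, and in particular of every XOS function. The model of \cite{DFM} is the case $m=1$ with linear $u$.

Agents $1,\dots,n$ arrive in this order. Agent $i$ has a type $\theta_i$, which determines its valuation $u_i$. Types are independent, with known and finitely supported distributions. On seeing $\theta_i$, an online algorithm irrevocably chooses $x_i$, subject to $\sum_i x_i\le\one$. It may randomize. Let $\ALG$ be the supremum of $\E[W(u_1(x_1),\dots,u_n(x_n))]$ over online algorithms, and let $\OPT$ be the same supremum for a prophet who sees $\theta=(\theta_1,\dots,\theta_n)$ in advance. We write $x^*$ for an optimal offline allocation and $u_i^*=u_i(x_i^*)$. The ratio $\CR(W)$ is the infimum of $\ALG/\OPT$ over all $m$ and all instances with $\OPT>0$, and $\CR(\alpha)=\inf_n\CR(W_\alpha)$. An SCH function $W:\R_+^n\to\R_+$ is superadditive, and hence monotone.

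\begin{remark}[Indivisible items and lotteries]
Suppose that items are indivisible, valuations are XOS, and an agent's utility is its expected value in a lottery, given the types. All our guarantees then hold with an additional factor $1/4$. Run the fractional algorithm on the concave extensions. With probability $1/2$, agent $i$ draws a set $A$ from a distribution attaining $u_i(x_i)$ and takes the items of $A$ that are still free. Each item is free with probability at least $1/2$, independently of $A$, so the XOS property gives utility at least $u_i(x_i)/4$. The prophet gains nothing in this model. For additive valuations the two models coincide, so our impossibility results also carry over.
\end{remark}

\subsection{Two Classical Tools}

By the classical prophet inequality \cite{KS}, an online algorithm can give $\one$ to a single agent whose expected utility is at least $\frac12\E\max_i u_i(\one)$. We call this the \emph{single-winner algorithm}.

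We also use a first-crossing argument, as in \cite{HJ,DFM}. Let $G(A)\ge0$ be a monotone function of the set $A$ of agents that depends only on their types, with $G(\emptyset)=0$. For $t>0$, let $\tau$ be the first $i$ with $G([i])>t$, or $\infty$ if there is none. Put $G'=G(\{\tau+1,\dots,n\})$, which is $0$ if $\tau=\infty$. The event $\{\tau=i\}$ is independent of the later types, so for every $r\ge1$,
\begin{equation}\label{eq:cross}
\E[(G')^r]\le\Pr(G([n])>t)\;\E[G([n])^r].
\end{equation}

\section{Online Rounding with a Lower-Tail Guarantee}

The following lemma uses the random thresholds and three-way symmetry of Correa and Cristi \cite{CC}, with recursively defined scores in the spirit of MacRury et al.~\cite{MNP}. Those works bound expected utility. We observe that averaging over the scores also controls the lower tail with respect to the other agents' types.

\begin{lemma}\label{lem:round}
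Suppose each agent has a request $q_i=q_i(\theta_i)\in[0,1]^m$, with $\sum_i\E q_i\le\one$. There is a deterministic online algorithm with $u_i(x_i)\ge\frac13\rho_i\,u_i(q_i)$ for all $i$. Here $\rho_i\in[0,1]$ is a function of $\theta_i$ and $q_1,\dots,q_{i-1}$, is nonincreasing in these earlier requests, and satisfies
\[
\Pr(\rho_i\le\eta\mid\theta_i)\le\sqrt{6\eta}\quad\text{for all }\eta\ge0.
\]
In particular, $\E[\log(1/\rho_i)\mid\theta_i]\le2+\log6$.
\end{lemma}

\begin{proof}
\textbf{Scores.} Let $\circ$ be the coordinatewise product. Attach an independent type profile $\theta^w$ to each finite word $w$ over $[n]$, and put
\[
V=\one+\sum_{d\ge1}2^{-d}\sum_{i_1,\dots,i_d}q_{i_1}(\theta^{\emptyset}_{i_1})\circ q_{i_2}(\theta^{i_1}_{i_2})\circ\dots\circ q_{i_d}(\theta_{i_d}^{i_1\cdots i_{d-1}}).
\]
The $d$-th term has mean at most $2^{-d}\one$, so $V$ is finite almost surely. Let $\mu$ be its law. Grouping the terms by $i_1$ shows that, for independent $V^1,\dots,V^n\sim\mu$ that are independent of $\theta$,
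\begin{equation}\label{eq:fixed}
\one+\tfrac12\sum_{l=1}^n q_l(\theta_l)\circ V^l\sim\mu .
\end{equation}

\textbf{The algorithm.} Take independent $R,V^1,\dots,V^n\sim\mu$, and define
\[
D_i=\tfrac12\sum_{l<i}q_l\circ V^l,\qquad A_i=\{j: D_{ij}\le R_j\le V^i_j\}.
\]
The bundles $\frac13q_i|_{A_i}$ are feasible. Indeed, if $i$ is the last agent with $j\in A_i$, then
$R_j\ge D_{ij}\ge\frac12R_j\sum_{l<i:\,j\in A_l}q_{lj}$.
Since $R_j\ge1$, the requests for $j$ that are served total at most $2+1$.

The algorithm allocates $x_i=\E[\frac13q_i|_{A_i}\mid\theta_1,\dots,\theta_i]$. This is an average of feasible allocations, so it is feasible. If $u_i(q_i)=0$, set $\rho_i=1$. Otherwise let $f(A)=u_i(q_i|_A)/u_i(q_i)$ and $\rho_i=\E[f(A_i)\mid\theta_1,\dots,\theta_i]$. Concavity gives the utility bound. Larger earlier requests shrink $A_i$, which gives monotonicity.

\textbf{The tail.} Fix $\theta_i$ with $u_i(q_i)>0$. The event $\mathcal B=\{\rho_i\le\eta\}$ then depends only on the earlier types. Let $\delta$ be its probability. Complete the sum defining $D_i$ with fresh types and scores for $l\ge i$, and add $\one$. By \eqref{eq:fixed}, this gives $U\ge D_i$ with $U\sim\mu$, and $(U,\mathcal B)$ is independent of $(R,V^i)$. For three independent copies $(U^a,\mathcal B^a)$ of $(U,\mathcal B)$,
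\[
\eta\delta\ \ge\ \E\big[\rho_i\ind{\mathcal B}\big]\ \ge\ \E\big[\ind{\mathcal B^1\cap\mathcal B^2\cap\mathcal B^3}\,f(\{j:U^1_j\le U^2_j\le U^3_j\})\big].
\]
The last expectation is unchanged when the copies are permuted. The six resulting sets cover $[m]$, so their $f$-values sum to at least $1$. Hence $\eta\delta\ge\delta^3/6$, as claimed. Finally, $\int_0^\infty\min\{1,\sqrt6e^{-t/2}\}\,dt=2+\log6$.
\end{proof}

\section{General Welfare Functions}

\begin{definition}
A function $W:\R_+^n\to\R_+$ has \emph{complementarity at most} $\kappa\ge1$ if $W(y+z)\le\kappa(W(y)+W(z))$ for all $y,z\in\R_+^n$.
\end{definition}

\subsection{A Constant Competitive Ratio under Bounded Complementarity}

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that $\CR(W)\ge c\kappa^{-11}$ for every $n$ and every nonzero SCH function $W$ on $\R_+^n$ with complementarity at most $\kappa$.
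\end{theorem}

\begin{proof}
We have $W(e_1)>0$, since otherwise symmetry and bounded complementarity would force $W=0$. Scale $W$ and the valuations so that $W(e_1)=1$ and $\OPT=1$. Let $G(A)$ be the offline optimum when only the agents in $A$ are served, and let $G=G([n])$.

\textbf{Removing rare events.} Apply the crossing argument with $t=1/(4\kappa^2)$. Two uses of the complementarity bound give $G\le\kappa^2(t+\max_iu_i(\one))+\kappa G'$. By \eqref{eq:cross},
\[
1\le\tfrac14+\kappa^2\,\E\max_iu_i(\one)+\kappa\Pr(G>t).
\]
If $\E\max_iu_i(\one)\ge1/(4\kappa^2)$, the single-winner algorithm proves the theorem. We may therefore assume $\Pr(G>t)\ge1/(2\kappa)$.

\textbf{A deterministic profile.} Let $q_i=\E[x_i^*\mid\theta_i]$ and $y_i=\E[u_i^*\mid\theta_i]$. These requests satisfy the hypothesis of Lemma~\ref{lem:round}, and $u_i(q_i)\ge y_i$ by concavity. List all pairs (agent, type) in nonincreasing order of $y_i$. Assign them consecutive subintervals of $(0,n]$ whose lengths are their probabilities. On arrival, agent $i$ draws a uniform \emph{position} $s_i$ from the subinterval of $(i,\theta_i)$. The positions are independent, and $y_i=\lambda(s_i)$ for a nonincreasing function $\lambda$. The number of positions in an interval $I$ has mean $|I\cap(0,n]|$ and variance at most its mean.

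Let $k$ be the power of two in $[32\kappa,64\kappa)$. Agents with $s_i\le k$ form the \emph{head}, and the others form the \emph{tail}. Put
\[
I_\ell=(2^\ell,2^{\ell+1}],\qquad\mathcal L=\{\ell:k\le2^\ell<n\},\qquad\lambda_\ell=\lambda(2^\ell).
\]
For $a\in\R_+^{\mathcal L}$, let $\Phi(a)$ be the welfare of a vector that has $2^{\ell-3}$ coordinates equal to $a_\ell$ for each $\ell\in\mathcal L$, and zeros elsewhere. Fewer than $n$ coordinates are needed. The function $\Phi$ is concave, homogeneous and monotone, with complementarity at most $\kappa$. Write $\bar\lambda=(\lambda_\ell)_{\ell\in\mathcal L}$.

Let $\mathcal E$ be the event that the head has at most $2k$ agents and that each $I_\ell$, $\ell\in\mathcal L$, has at most $2^{\ell+1}$. By Chebyshev's inequality, $\Pr(\mathcal E^c)\le1/k+\sum_{\ell\in\mathcal L}2^{-\ell}\le1/(4\kappa)$. Thus
\begin{equation}\label{eq:bulk}
\frac1{16\kappa^3}\le\E[G\,\ind{\mathcal E}]\le\kappa\,\E[W(u^*|_{\rm head})\ind{\mathcal E}]+\kappa\,\E[W(u^*|_{\rm tail})\ind{\mathcal E}].
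\end{equation}
Giving $\one/(2k)$ to each of the first $2k$ head agents shows that $\E[W(u^*|_{\rm head})\ind{\mathcal E}]\le2k\,\ALG$.

\textbf{Upper bound on the prophet's tail.} Let $A_\ell=2^{3-\ell}\sum_{i:s_i\in I_\ell}u_i^*$. Since $\E[u_i^*\mid s_i]=\lambda(s_i)$, we have $\E A_\ell\le8\lambda_\ell$. On $\mathcal E$, split the tail into $16$ groups, each with at most $2^{\ell-3}$ agents from each $I_\ell$. By symmetry and concavity, averaging coordinates can only increase $W$. Hence each group has welfare at most $\Phi(A)$. Merging the groups in four rounds and applying Jensen's inequality gives
\[
\E[W(u^*|_{\rm tail})\ind{\mathcal E}]\le16\kappa^4\,\E\Phi(A)\le128\kappa^4\,\Phi(\bar\lambda).
\]

\textbf{Lower bound on the online value.} Run the algorithm of Lemma~\ref{lem:round}. Say that agent $i$ \emph{fails} if $\rho_i\le\eta:=1/(1536\kappa^2)$. Given $s_i$, this has probability at most $1/(16\kappa)$. Call $\ell\in\mathcal L$ \emph{good} if $I_{\ell-1}$ contains at least $2^{\ell-3}$ agents who do not fail. Each of them has utility at least $\eta\lambda_\ell/3$.

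The expected number of agents in $I_{\ell-1}$ is $2^{\ell-1}$. By Chebyshev's inequality, there are fewer than $2^{\ell-2}$ with probability at most $8/2^\ell\le1/(4\kappa)$. By Markov's inequality, more than $2^{\ell-3}$ of them fail with probability at most $1/(4\kappa)$. So each $\ell$ is bad with probability at most $1/(2\kappa)$, and concavity gives $\E\Phi(\bar\lambda|_{\rm bad})\le\Phi(\bar\lambda)/(2\kappa)$. Therefore
\[
\ALG\ge\frac\eta3\,\E\Phi(\bar\lambda|_{\rm good})\ge\frac\eta3\Big(\frac{\Phi(\bar\lambda)}\kappa-\E\Phi(\bar\lambda|_{\rm bad})\Big)\ge\frac{\Phi(\bar\lambda)}{9216\kappa^3}.
\]
Substituting into \eqref{eq:bulk} yields $1/(16\kappa^3)\le O(\kappa^8)\,\ALG$.
\end{proof}

The next two statements show that the dependence on $\kappa$ must be polynomial and that symmetry is needed. Their proofs are in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:kappa}
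For $\kappa\ge1$, the SCH function $W(y)=(\kappa-1)\min_iy_i+\frac1n\sum_iy_i$ has complementarity at most $\kappa$, and $\inf_n\CR(W)\le1/\kappa$.
\end{proposition}

\begin{proposition}\label{prop:sym}
There are monotone, concave, homogeneous functions with complementarity at most $2$ and arbitrarily small competitive ratio, even for one item.
\end{proposition}

\subsection{A Characterization for Generalized Gini Welfare}

Let $F:[0,1]\to[0,1]$ be convex with $F(0)=0$ and $F(1)=1$. For $y_{(1)}\ge\dots\ge y_{(n)}$, the generalized Gini welfare \cite{Wey} is
\[
W^F_n(y)=\sum_{j=1}^n\Big(F\big(\tfrac jn\big)-F\big(\tfrac{j-1}n\big)\Big)y_{(j)}=\int_0^\infty F\Big(\frac{|\{i:y_i>t\}|}n\Big)\,dt .
\]
The weights are nondecreasing in $j$, so $W^F_n$ is a minimum of linear functions and is SCH. Call $F$ \emph{doubling} if, for some finite $D$, we have $F(2s)\le DF(s)$ for all $s\in[0,1/2]$.

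\begin{theorem}\label{thm:gini}
We have $\inf_n\CR(W^F_n)>0$ if and only if $F$ is doubling. The same equivalence holds for one item with linear valuations.
\end{theorem}

For example, the mean multiplied by one minus the Gini index ($F(s)=s^2$) has a constant ratio. The average utility of the poorer half ($F(s)=(2s-1)_+$) does not.

\begin{proof}
Suppose $F$ is doubling. Then $F(\min\{1,a+b\})\le D(F(a)+F(b))$ for $a,b\in[0,1]$. If $y_i+z_i>t$, then $y_i>t/2$ or $z_i>t/2$. The integral formula now shows that $W_n^F$ has complementarity at most $2D$, and Theorem~\ref{thm:general} applies.

Suppose $F$ is not doubling, and fix $k\ge2$. We claim that no finite $\Lambda$ satisfies $F(j/n)\le\Lambda F((j-1)/n)$ for all $k<j\le4k$ and $n\ge4k$. Assume that one does. For $0<s\le1/4$, the choice $n=\lceil k/s\rceil$ gives $k/n\le s$ and $2s\le4k/n$, so $F(2s)\le\Lambda^{3k}F(s)$. The choice $n=4k$ gives $1\le\Lambda^{3k}F(1/4)$, which covers $s\in[1/4,1/2]$. Then $F$ would be doubling, a contradiction.

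Hence there is a fixed $j>k$ such that, for every $\Lambda$, some $n\ge j$ has $F(j/n)>\Lambda F((j-1)/n)$. For this $n$ and any $y$ supported on the first $j$ agents,
\[
\min_{i\le j}y_i\le\frac{W_n^F(y)}{F(j/n)}\le\min_{i\le j}y_i+\frac1\Lambda\max_{i\le j}y_i .
\]
By \cite[Section 4.4]{DFM}, for every $\alpha>1$ there are finitely supported one-item instances on $j$ agents whose $W_\alpha$-ratio is arbitrarily close to $1/j$. Since $\min y\le W_\alpha(y)\le j^{1/(\alpha-1)}\min y$, a large $\alpha$ gives an instance with ratio at most $2/j$ for the objective $\min y$. Fix this instance, add $n-j$ agents with zero valuation, and let $\Lambda\to\infty$. This gives $\inf_n\CR(W_n^F)\le2/k$, and $k$ was arbitrary.
\end{proof}

\section{Ex-Post $\alpha$-Fairness}

\subsection{A Constant Competitive Ratio for $\alpha=1$}

\begin{theorem}\label{thm:nash}
Let $W(y)=\prod_iy_i^{\omega_i}$, where $\omega_i>0$ and $\sum_i\omega_i=1$. Then $\CR(W)\ge1/160$.
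\end{theorem}

\begin{proof}
Reweight the law of each $\theta_i$ in proportion to $u_i(\one)^{\omega_i}$, and replace $u_i$ by $u_i/u_i(\one)$. The types remain independent, and the values of all online and offline algorithms change by a common factor. So we may assume $u_i(\one)=1$.

Let $\Psi(\theta)=\sum_i\omega_i\log u_i^*$. If the type of agent $i$ changes, we can give it $\omega_i\one$ and scale all other bundles by $1-\omega_i$. Since $u_i^*\le1$, the optimum drops by at most
\[
-\omega_i\log\omega_i-(1-\omega_i)\log(1-\omega_i)\le c_i:=\omega_i\log(e/\omega_i).
\]
As $\omega\log^2(e/\omega)\le4/e$ on $(0,1]$, we have $\sum_ic_i^2\le4/e$. The bounded differences inequality \cite{McD}, in the form $\E e^{\Psi-\E\Psi}\le e^{\sum_ic_i^2/8}$, gives $\OPT\le e^{\E\Psi+1/(2e)}$.

Apply Lemma~\ref{lem:round} with $q_i=\E[x_i^*\mid\theta_i]$. By concavity, $\E\log u_i(q_i)\ge\E\log u_i^*$. Jensen's inequality then gives
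\[
\ALG\ge\exp\Big(\sum_i\omega_i\,\E\log u_i(x_i)\Big)\ge\frac{e^{\E\Psi}}{18e^2}\ge\frac{\OPT}{18e^{2+1/(2e)}}\ge\frac{\OPT}{160}.\qedhere
\]
\end{proof}

\subsection{A Logarithmic Guarantee for $\alpha\in[0,1)$}

\begin{theorem}\label{thm:log}
There is an absolute constant $c>0$ such that $\CR(\alpha)\ge c/\log\frac e{1-\alpha}$ for all $\alpha\in[0,1)$.
\end{theorem}

Set $r=1/(1-\alpha)$ and $v_i=u_i^{1/r}$. After dropping a normalizing factor, the welfare is $(\sum_iv_i(x_i))^r$. Its complementarity is at most $2^{r-1}$, so Theorem~\ref{thm:general} covers any bounded range of $r$. From now on, $r$ exceeds a sufficiently large absolute constant.

The functions $v_i$ are concave, and $v_i(tx)\ge t^{1/r}v_i(x)$. Scaling all bundles by $t$ therefore costs at most a factor $t$ in welfare. We will match the optimal sum $\sum_iv_i$ up to an additive $O(1/r)$ using $O(\log r)$ times the supply, and then scale down.

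For a set $A$ of agents, let $S(A)$ be the maximum of $\sum_{i\in A}v_i(x_i)$ over feasible allocations. Write $S=S([n])$ and $B_i=v_i(\one)$, and normalize $\OPT=\E S^r=1$. For disjoint $A$ and $A'$,
\begin{equation}\label{eq:split}
S(A\cup A')\le S(A)+S(A')\le2^{1/r}S(A\cup A').
\end{equation}
The second inequality follows by giving each set half of the supply.

\subsubsection{Restricting the Profiles}

Fix the parameters
\[
T=8r^2,\qquad\beta=r^{-4},\qquad N=\lceil(3T/\beta)^2\rceil .
\]
Agent $i$ is \emph{heavy} if $B_i>\beta$, and \emph{light} otherwise. Let $H$ and $\bar H$ be the random sets of heavy and light agents. Equal division gives $S(A)\ge|A|^{1-1/r}\beta$ for $A\subseteq H$. Hence
\begin{equation}\label{eq:few}
A\subseteq H\text{ and }S(A)\le3T\quad\Longrightarrow\quad|A|\le N\text{ and }\sum_{i\in A}B_i\le3TN .
\end{equation}
Let $x^\circ$ be an allocation that attains $S(\bar H)$ and gives nothing to heavy agents. Define
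\[
q_i=\E[x_i^\circ\mid\theta_i],\qquad y_i=\E[v_i(x_i^\circ)\mid\theta_i],\qquad Y=\sum_iy_i,\qquad\sigma=\E Y=\E S(\bar H)\le1 .
\]
Put $Z=S(H)+\sigma$ and $g=\min\{Z,3T\}^r$. Note that $g$ depends only on the heavy agents and their types. Finally, define the events
\[
\mathcal C=\{|S(\bar H)-\sigma|\le1/r,\ Y\ge\sigma-1/r\},\qquad\mathcal M=\mathcal C\cap\{1/2\le S\le T\}.
\]
On $\mathcal M$ we have $S\le Z+1/r$ and $1/3\le Z\le2T$.

\begin{lemma}\label{lem:main-event}
We have $\E g\le12$, and $S^r\le e^3g$ on $\mathcal M$. Moreover, either $\ALG\ge1/32$ or $\E[S^r\ind{\mathcal M}]\ge1/2$.
\end{lemma}

\begin{proof}
We use the self-bounding inequality of \cite{BLM}. Let $f\ge0$ be a function of independent variables. Suppose there are functions $f_i$, not depending on the $i$-th variable, with $0\le f-f_i\le1$ and $\sum_i(f-f_i)\le f$. Then each of the events $f\ge\E f+t$ and $f\le\E f-t$ has probability at most $\exp(-t^2/(2\E f+2t/3))$.

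This applies to $Y/\beta$. It also applies to $S(\bar H)/\beta$, because deleting agent $i$ lowers $S(\bar H)$ by at most $v_i(x_i^\circ)\le\beta$. Both have mean at most $r^4$, so $t=r^3$ gives $\Pr(\mathcal C^c)\le3e^{-r^2/3}$.

On $\mathcal C$, \eqref{eq:split} gives $Z\le2^{1/r}S+1/r$, so $Z^r\le2e(1+S^r)$. Therefore $\E g\le4e+3(3T)^re^{-r^2/3}\le12$. On $\mathcal M$ we have $S\le Z(1+3/r)$ and $g=Z^r$, so $S^r\le e^3g$.

For the last claim, apply the crossing argument to $S(\cdot)$ with $t=4r$. If $S>T$, then $S\le t+B_\tau+S'$ and $t\le S/(2r)$. So either $B_\tau\ge(1-1/r)S$ or $S'\ge S/(2r)$. By \eqref{eq:cross} and $\Pr(S>t)\le t^{-r}$,
\[
\E[S^r\ind{S>T}]\le4\,\E\max_iB_i^r+(2r)^r(4r)^{-r}.
\]
If $\E\max_iB_i^r\ge1/16$, the single-winner algorithm earns at least $1/32$. Otherwise,
\[
\E[S^r\ind{\mathcal M}]\ge1-\big(\tfrac14+2^{-r}\big)-2^{-r}-3T^re^{-r^2/3}\ge\tfrac12.\qedhere
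\]
\end{proof}

We assume from now on that $\E[S^r\ind{\mathcal M}]\ge1/2$.

\subsubsection{Serving the Light Agents}

\begin{lemma}\label{lem:light}
There is an online algorithm that uses one third of the supply, and an event $\mathcal F'$ with $\E[S^r\ind{\mathcal M\cap\mathcal F'}]\le1/8$, such that on $\mathcal M\setminus\mathcal F'$,
\[
\sum_{i\in\bar H}v_i(x_i)\ge9^{-1/r}(\sigma-C/r)
\]
for an absolute constant $C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:round} to the requests $q_i$ and divide the bundles by three. Let $h=\sum_{i\in\bar H}y_i\log(1/\rho_i)$, so that $\E h\le4\sigma\le4$. Concavity gives $v_i(q_i)\ge y_i$. Using $\rho^{1/r}\ge1-\frac1r\log(1/\rho)$, we obtain
\[
\sum_{i\in\bar H}v_i(x_i)\ge9^{-1/r}\sum_{i\in\bar H}\rho_i^{1/r}y_i\ge9^{-1/r}(Y-h/r).
\]

It remains to show that $h$ is small on the profiles that carry the prophet's value. Heavy agents have $q_i=0$. So, given $H$, the variable $h$ depends only on the light types, while $g$ depends only on the heavy types. They are therefore conditionally independent. Turning a light agent into a heavy one can only increase $g$. It can only decrease $h$, since it removes a nonnegative term and a request. Thus $\E[g\mid H]$ is nondecreasing in $H$ and $\E[h\mid H]$ is nonincreasing.

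The set $H$ has a product law, so Harris's inequality \cite{Har} gives $\E[gh]\le\E g\,\E h\le48$. Let $\mathcal F'=\{h>C-1\}$. Then $\E[S^r\ind{\mathcal M\cap\mathcal F'}]\le48e^3/(C-1)$, which is at most $1/8$ for a suitable $C$.
\end{proof}

\subsubsection{Serving the Heavy Agents}

\begin{lemma}\label{lem:heavy}
There are a number $\Lambda=O(\log r)$ with $\Lambda\ge9$, an online algorithm that uses two thirds of the supply, and an event $\mathcal F$ with $\E[S^r\ind{\mathcal M\cap\mathcal F}]\le1/8$, such that on $\mathcal M\setminus\mathcal F$,
\[
\sum_{i\in H}v_i(x_i)\ge\Lambda^{-1/r}(S(H)-1/r).
\]
\end{lemma}

\begin{proof}
\textbf{A virtual market.} We use exponential pricing, as in \cite{AAP,BGN}. Let $w$ be a probability vector on $[m]$ and let $L\ge1$ be an integer, both chosen below. Start with prices $p=w/r$. Each heavy agent $i$ picks $z_i\in[0,1]^m$ maximizing $v_i(z)-p\cdot z$, with a fixed tie-breaking rule. Each price $p_j$ is then multiplied by $1+z_{ij}$. Light agents have $z_i=0$.

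Each payment $p\cdot z_i$ equals the increase in $\|p\|_1$, and it is at most $B_i$. Let $\bar p$ be the final prices. Agent $i$ could have bought its bundle from an allocation attaining $S(H)$, at prices at most $\bar p$. Summing over the heavy agents gives
$\sum_{i\in H}v_i(z_i)-(\|\bar p\|_1-1/r)\ge S(H)-\|\bar p\|_1$.
That is,
\begin{equation}\label{eq:virtual}
\sum_{i\in H}v_i(z_i)\ge S(H)-1/r .
\end{equation}
For $i\le n+1$, let $O_i=\{j:\sum_{l<i}z_{lj}\ge L\}$ be the set of items \emph{exhausted} before $i$. Since $1+z\ge2^z$ on $[0,1]$, an exhausted item has $p_j\ge2^Lw_j/r$. By \eqref{eq:few},
\begin{equation}\label{eq:exhaust}
\sum_{j\in O_i}w_j\le r2^{-L}(1+3TN)\qquad\text{whenever }S(H\cap[i-1])\le3T .
\end{equation}

\textbf{The allocation.} Heavy agent $i$ receives $z_i|_{[m]\setminus O_i}/(3(L+1))$. Each of the first $N$ heavy agents also receives $\one/(3N)$. Each of these two parts uses at most one third of the supply. Define
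\[
\mathcal F_i=\{i\in H,\ u_i(\one_{O_i})>u_i(\one/N)\},\qquad\mathcal F=\bigcup_i\mathcal F_i .
\]
On $\mathcal M\setminus\mathcal F$ there are at most $N$ heavy agents, and subadditivity gives each of them
\[
u_i(z_i)\le u_i(z_i|_{[m]\setminus O_i})+u_i(\one/N)\le(3L+6)\,u_i(x_i).
\]
With \eqref{eq:virtual}, this is the claimed bound for $\Lambda=3L+6$. It remains to choose $w$ and $L$ so that $\mathcal F$ has small weight.

\textbf{Decoupling one agent.} Put $Z_{-i}=S(H\setminus\{i\})+\sigma$, which does not depend on $\theta_i$. Let $b_i=(\lceil rB_i\rceil+1)/r$. When $B_i\le T$, this number lies in a fixed grid $\Gamma$ of at most $rT+2$ positive values. For $b\in\Gamma$, let $\psi_b(z)=(z+b)^r\ind{z\le2T}$, and define
\[
K_i=\ind{i\in H,\ B_i\le T}\ \psi_{b_i}(Z_{-i}).
\]
On $\mathcal M\cap\{i\in H\}$ we have $S\le Z_{-i}+B_i+1/r\le Z_{-i}+b_i$, so $S^r\le K_i$.

If $K_i>0$, then $Z\le3T$, and so $|H|\le N$. In that case \eqref{eq:split} also gives $Z_{-i}+b_i\le2^{1/r}Z+2/r$, so $K_i\le2e^2(1+g)$. Lemma~\ref{lem:main-event} therefore yields
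\begin{equation}\label{eq:mass}
\sum_i\E K_i\le2e^2N(1+\E g)\le200N .
\end{equation}

\textbf{Choosing the initial prices.} Let $\nu_b$ and $\nu_{i,b}$ be the probability measures on type profiles whose densities with respect to $\Pr$ are proportional to $\psi_b(Z)$ and $\psi_b(Z_{-i})$. They are well defined because $Z_{-i}\le Z\le2T$ on $\mathcal M$. Set $\varepsilon=1/(1600N^2)$. We claim that, for some $L=O(\log r)$, there is a random $w$, independent of the types, with
\begin{equation}\label{eq:marginals}
\E_w\,\nu_{i,b}(j\in O_i)\le\varepsilon\qquad\text{for all }i\in[n],\ b\in\Gamma,\ j\in[m].
\end{equation}

Call $i$ \emph{frequent for $b$} if $\nu_b(i\in H)>1/2$. Under $\nu_b$ we have $|H|\le N$, so at most $2N$ agents are frequent for $b$. Suppose $i$ is not frequent for $b$. Since $Z=Z_{-i}$ when $i$ is light, the other types have the same law under $\nu_{i,b}$ as under $\nu_b(\,\cdot\mid i\notin H)$. Hence $\nu_{i,b}(j\in O_i)\le2\nu_b(j\in O_{n+1})$. It follows that, for all $i$ and $b$, the probability $\nu_{i,b}(j\in O_i)$ is at most
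\[
\phi_j(w)=\sum_{b'\in\Gamma}\Big(2\nu_{b'}(j\in O_{n+1})+\sum_{l\text{ frequent for }b'}\nu_{l,b'}(j\in O_l)\Big).
\]
In each term, the hypothesis of \eqref{eq:exhaust} holds almost surely. Thus, for every $w$,
\[
\sum_jw_j\phi_j(w)\le|\Gamma|\,(2N+2)\,r2^{-L}(1+3TN).
\]
All factors other than $2^{-L}$ are polynomial in $r$, and so is $1/\varepsilon$. So this is at most $\varepsilon$ for some $L=O(\log r)$.

There are finitely many type profiles, so the vector $\phi(w)$ takes finitely many values. We have shown that every probability vector on $[m]$ has inner product at most $\varepsilon$ with one of them. By the minimax theorem, some convex combination of these values has all coordinates at most $\varepsilon$. This proves \eqref{eq:marginals}. The algorithm draws $w$ accordingly before the first arrival.

\textbf{Bounding the failures.} Fix $i$ and a heavy type $\theta_i$ with $B_i\le T$. Draw $w$, and draw the other types from $\nu_{i,b_i}$. Suppose that $\mathcal F_i$ has probability greater than $\varepsilon N$ in this experiment. Then \eqref{eq:marginals} gives $\E[\one_{O_i}\mid\mathcal F_i]\le\one/N$. By monotonicity and concavity,
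\[
u_i(\one/N)\ge\E[u_i(\one_{O_i})\mid\mathcal F_i]>u_i(\one/N),
\]
a contradiction. Averaging over $\theta_i$ gives $\E[K_i\ind{\mathcal F_i}]\le\varepsilon N\,\E K_i$. By \eqref{eq:mass},
\[
\E[S^r\ind{\mathcal M\cap\mathcal F}]\le\sum_i\E[K_i\ind{\mathcal F_i}]\le200\varepsilon N^2=\tfrac18.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Run the algorithms of Lemmas~\ref{lem:light} and~\ref{lem:heavy} together. The event $\mathcal G=\mathcal M\setminus(\mathcal F\cup\mathcal F')$ satisfies $\E[S^r\ind{\mathcal G}]\ge1/4$. On $\mathcal G$, using $Z\ge S-1/r$ and $S\ge1/2$,
\[
\sum_iv_i(x_i)\ge\Lambda^{-1/r}\Big(Z-\frac{C+1}r\Big)\ge\Lambda^{-1/r}S\Big(1-\frac{2C+4}r\Big).
\]
Raising this to the power $r$ and taking expectations gives $\ALG=\Omega(1/\Lambda)=\Omega(1/\log r)$.
\end{proof}

\subsection{A Matching Impossibility Result}

If each agent demands a random half of the previous agent's items, an online algorithm loses a factor proportional to the number of agents. Such demands are correlated, so they are not a valid instance. We choose independent types so that these nested profiles carry almost all of the expected welfare.

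\begin{theorem}\label{thm:hard}
Let $k\ge2$ and $r=1/(1-\alpha)\ge4k^3(k+3)4^k$. There is an instance with $k$ additive agents and $2^k$ items whose $W_\alpha$-ratio is at most $10/k$. Consequently, $\CR(\alpha)=O(1/\log\frac e{1-\alpha})$ for $\alpha\in[0,1)$.
\end{theorem}

\begin{proof}
\textbf{The instance.} The items are the dyadic subintervals $J$ of $[0,1]$ of length $2^{-k}$. The types of agent $t$ are the dyadic intervals $I$ of length $2^{-t}$. Type $I$ has valuation $B(I)^r\,\bar x(I)$, where $\bar x(I)$ is the average of $x_J$ over the items $J\subseteq I$. Let $J_t$ be the interval of length $2^{-t}$ that contains $J$. Call the profiles $(J_1,\dots,J_k)$ \emph{nested}.

Write $\mathrm{mid}(I)$ for the midpoint of $I$, and put
\[
c(I)=1+\frac{\mathrm{mid}(I)}k,\qquad\lambda=\frac r{k+3},\qquad\Sigma_J=\frac{k+3}{c(J)}\in[k+1,k+3].
\]
For $t<k$, let $B(I)=c(I)$, and give type $I$ probability proportional to $e^{-\lambda c(I)^2/2}$. For the last agent, let $B(J)=\Sigma_J-\sum_{t<k}c(J_t)$, which lies in $[1,4]$. Define the \emph{weight} of a profile to be its probability times $\Sigma^r$, where $\Sigma$ is the sum of its $B$-values. Choose the last agent's probabilities so that all $2^k$ nested profiles have the same weight $\pi$. We again drop the normalizing factor of $W_\alpha$, so the welfare on any profile is at most $\Sigma^r$.

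\textbf{The other profiles are negligible.} Consider a profile $(I_1,\dots,I_{k-1},J)$. Since $r/\Sigma_J=\lambda c(J)$, concavity of the logarithm gives
\[
\Sigma^r\le\Sigma_J^r\exp\Big(\lambda c(J)\sum_{t<k}\big(c(I_t)-c(J_t)\big)\Big).
\]
Multiplying by its probability, its weight is at most
\[
\pi\prod_{t<k}\exp\Big(-\frac\lambda2\big[(c(I_t)-c(J))^2-(c(J_t)-c(J))^2\big]\Big).
\]
The midpoint of $J$ is within $2^{-t-1}-2^{-k-1}$ of the midpoint of $J_t$. It is at distance at least $2^{-t-1}+2^{-k-1}$ from the midpoint of any $I_t\ne J_t$. So each $I_t\ne J_t$ makes its bracket at least $4^{-k}/k^2$, and contributes a factor of at most $e^{-2k}$. For each $J$, the non-nested profiles ending in $J$ therefore have total weight at most
\[
\pi\Big(\prod_{t<k}(1+2^te^{-2k})-1\Big)\le\pi\big(\exp(2^ke^{-2k})-1\big)\le\pi/k .
\]

\textbf{Lower bound on the prophet.} On a nested profile, give agent $t<k$ the items in $J_t\setminus J_{t+1}$, and give agent $k$ the item $J$. Every average share is at least $1/2$, so the welfare is at least $\Sigma_J^r/2$. Hence $\OPT\ge2^k\pi/2$.

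\textbf{Upper bound on the online value.} It suffices to consider deterministic algorithms. On a nested profile, the history up to agent $t$ is determined by $J_t$. Denote that agent's bundle by $x^{J_t}$. By Jensen's inequality, the welfare is
\[
\Big(\sum_tB(J_t)\,\bar x^{J_t}(J_t)^{1/r}\Big)^r\le\Sigma_J^r\sum_t\frac{B(J_t)}{\Sigma_J}\,\bar x^{J_t}(J_t)\le\frac{4\Sigma_J^r}k\sum_t\bar x^{J_t}(J_t).
\]
For each interval $I$ we have $\sum_{J\subseteq I}\bar x^I(I)=\sum_{J\subseteq I}x^I_J$. Therefore
\[
\sum_J\sum_t\bar x^{J_t}(J_t)=\sum_J\sum_tx_J^{J_t}\le2^k,
\]
by the supply constraint for item $J$ on the nested profile ending in $J$. Thus $\ALG\le2^k\pi(4/k+1/k)$, and the ratio is at most $10/k$. For large $r$ we may take $k=\Theta(\log r)$. For bounded $r$ the final claim is trivial.
\end{proof}

\section{Conclusion and Future Directions}

Bounded complementarity is enough for an ex-post prophet inequality for any SCH objective, even with many resources and subadditive agents, and it characterizes the Gini objectives that admit one. For $\alpha$-fairness, many resources cost a factor logarithmic in $1/(1-\alpha)$, and this cost disappears at Nash welfare.

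Several questions remain. We do not have a necessary and sufficient condition for all SCH functions. Such a condition would have to include Nash welfare, where the change of measure preserves independence. The right exponent of $\kappa$ lies between $1$ and $11$. Our guarantees transfer to lotteries over indivisible items for XOS valuations, but we do not know whether the logarithmic bound does so for subadditive valuations. Polynomial-time and sample-based versions of our algorithms are also open.

\appendix

\section{Further Related Work}\label{app:related}

\paragraph{Fair prophet inequalities.}
The closest work is \cite{DFM}, from which we take the ex-post model, the SCH class and the idea of reweighting profiles by the prophet's value. Halpern, Manohara and Psomas \cite{HMP} study power means with i.i.d.\ additive values. They obtain ex-ante guarantees, and ex-post guarantees when the number of items tends to infinity with the agents and distribution fixed. They also show that the ex-post Nash ratio tends to zero for indivisible items when utilities are evaluated on the realized bundles. So Theorem~\ref{thm:nash} needs divisibility or lotteries. We know of no earlier ex-post guarantee for $\alpha>0$ and general multi-item instances that is independent of $n$ and $m$. A separate line of work lets the items arrive online and fixes the agents \cite{BGGJ,HLSW}. Offline, Nash welfare has a constant approximation for subadditive valuations \cite{DLRV}.

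\paragraph{Linear objectives and techniques.}
The subadditive prophet inequality of \cite{CC} was made efficient in \cite{MNP} and improved in \cite{KMRS}. Oliveira, Singh and Singla \cite{OSS} treat the sum objective for divisible items with concave DR-submodular valuations. The deterministic profile in Theorem~\ref{thm:general} is inspired by estimates for symmetric norms of independent random variables \cite{MS}. The gadget in Proposition~\ref{prop:kappa} and the nested demands in Theorem~\ref{thm:hard} adapt standard adversarial constructions from online load balancing and packing \cite{ANR,AAP}. The new step in both is to realize the adversary with independent types.

\section{Deferred Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:kappa}}

Let $\bar y$ be the average of $y$. Since $\bar y\le W(y)\le\kappa\bar y$, the complementarity is at most $\kappa$.

A \emph{gadget} is a complete binary tree of height $d$. Its $2^d$ leaves are items, and its $2^d-1$ internal nodes are agents, who arrive after their children. An agent's type is a uniformly random pair $(a,b)$ of leaves, one below each child, and its valuation is $x_a+x_b$. The instance consists of $M$ disjoint gadgets that arrive one after another.

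For every profile, the pairs of a gadget form a spanning tree on its items. Rooting this tree assigns each agent a whole item of its own. Hence $\OPT\ge\kappa$.

Fix a deterministic online algorithm and the history before some gadget. With a probability of at least $p_d>0$, which depends only on $d$, every agent of the gadget draws the currently most-used leaf below each of its children. Suppose this happens and all these agents get utility at least $t$. By induction on $h$, once a node of height $h$ has been served, some leaf below it has usage at least $ht/2$. Thus $t\le2/d$. Utilities are at most $2$, and their average is at most $2^d/(2^d-1)$. Therefore
\[
\ALG\le(\kappa-1)\Big(\frac2d+2(1-p_d)^M\Big)+\frac{2^d}{2^d-1}.
\]
This tends to $1$ when $M\to\infty$ and then $d\to\infty$.\qed

\subsection{Proof of Proposition~\ref{prop:sym}}

Divide the agents into $k^k$ groups of size $k$, and let $W(y)=\sum_{A}(\sum_{i\in A}\sqrt{y_i})^2$, where $A$ ranges over the groups. This function is monotone, concave and homogeneous, with complementarity at most $2$. There is one item, and $u_i(a)=aX_i$ for independent $X_i\sim\mathrm{Bernoulli}(1/k)$. With probability at least $1-1/e$, some group has $X_i=1$ throughout. Dividing the item equally in that group gives welfare $k$, so $\OPT\ge(1-1/e)k$.

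Let $d_i$ be one plus the number of later agents in the group of $i$ who have value $1$. Within a group, the agents with $X_i=1$ have distinct $d_i$. By Cauchy--Schwarz, any allocation $(a_i)$ has welfare at most $\frac{\pi^2}6\sum_id_i^2a_i$. For an online algorithm, $a_i$ is independent of $d_i$, and $\E d_i^2\le5$. Thus $\ALG\le5\pi^2/6$, and the ratio tends to zero as $k\to\infty$.\qed

\end{document}
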